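\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\w}[1]{\mathbf{#1}}
\newcommand{\occ}{\mathsf{occ}}

\begin{document}

\title{The finite basis problem for the semigroup identities of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a group of infinite exponent has a finite basis of semigroup identities only in the two obvious cases: when it is abelian and when it satisfies no nontrivial semigroup identity. No finiteness, solubility or linearity condition is imposed on the group.

It follows that a finitely generated linear group is finitely based as a semigroup if and only if it is finite, abelian or not virtually nilpotent. We also solve the finite basis problem for all groups of tropical matrices and for the multiplicative monoids of all unital algebras over infinite fields.
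\end{abstract}

\section{Introduction}

A semigroup is \emph{finitely based} if all its identities follow from finitely many of them, and \emph{nonfinitely based} otherwise. Since the examples of Perkins \cite{Per}, an extensive theory has been built for finite semigroups (see the survey \cite{Vol}). Much less is known about infinite ones. Shneerson \cite{Shn} proved that the bicyclic monoid is nonfinitely based, Auinger et al.\ \cite{ACHLV} did the same for the Kauffman monoids $K_n$ with $n\ge3$, and Chen, Hu, Luo and O.~Sapir \cite{CHLS} for the monoid of $2\times2$ upper triangular tropical matrices. The last paper points out how few families of infinite semigroups have been settled. A recent account for matrix monoids is given by Hu, Luo and Volkov \cite{HLV}.

Groups are the most classical infinite semigroups. For a group of finite exponent, semigroup identities and group identities carry the same information, since inversion is a positive power. In infinite exponent the two finite basis problems are different. Isbell \cite{Isb} discovered that the semigroup identities of the groups satisfying $x^2y^2\approx y^2x^2$ have no finite basis. The closest predecessor of our result is due to M.~Sapir \cite[Proposition 5]{Sap} (see also \cite{HLV}): a nilpotent group is finitely based as a semigroup if and only if it is abelian or of finite exponent. As far as we recall, the direct products of $\mathbb Z$ with finite nonabelian groups were also treated in the work of M.~Sapir and Volkov on joins of varieties.

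These results concern groups whose structure is well understood. Mal'cev \cite{Mal} and Neumann and Taylor \cite{NT} showed that nilpotent groups satisfy nontrivial semigroup identities. Conversely, Burns, Macedo\'nska and Medvedev \cite{BMM} showed that a residually finite group with such an identity is an extension of a nilpotent group by a locally finite group of finite exponent. In general, however, no structure theory is available. The groups in question include all extensions of abelian groups by free Burnside groups, and Ol'shanskii and Storozhev \cite{OlS} constructed one that is not even a periodic extension of a locally soluble group.

In this paper, we solve the problem for all groups of infinite exponent. We prove that \emph{every nonabelian group of infinite exponent that satisfies a nontrivial semigroup identity is nonfinitely based as a semigroup} (see Theorem \ref{thm:main} below).

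As in \cite{Per} and \cite{CHLS}, we exhibit long identities that cannot be derived from short ones. The difference is that we know neither which identities hold nor which fail, so both kinds of information must come from an extremal choice. In Section \ref{sec:centre} we deal with the centre of the relatively free group, using Mal'cev's identities of the form $\w ut\w v\approx\w vt\w u$. In Section \ref{sec:prop} we assume that the centre is trivial and study the least number $r$ of occurrences of a variable in a nontrivial equality with coefficients. In Section \ref{sec:nfb} we glue equalities with this least number of occurrences into long chains, and use the minimality of $r$ to show that the resulting identities cannot be derived. The main theorem and its applications are in Section \ref{sec:main}. Apart from the applications, the paper is self-contained.

\section{Preliminaries}

\subsection{Words}

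Let $\mathcal X$ be a countably infinite alphabet. Bold letters denote \emph{words}, that is, elements of the free monoid $\mathcal X^*$. Words never contain inverses, and an \emph{identity} always means a semigroup identity. We write $\occ(x,\w u)$ for the number of occurrences of the letter $x$ in $\w u$, and call $x$ \emph{linear} in $\w u$ if this number is $1$. The word $\w u(x_1,\dots,x_k)$ is obtained from $\w u$ by deleting all other letters. A \emph{factor} of a word consists of consecutive letters, and the \emph{position} of an occurrence of a letter is counted from the left.

\subsection{Relatively free groups}

Throughout, $F$ is the free group on $\mathcal X$ in some variety of groups and $Z=Z(F)$ is its centre. Every map $\mathcal X\to F$ extends to an endomorphism. Thus in any equality in $F$ we may substitute arbitrary elements for letters, and in particular we may delete letters. An element \emph{avoids} a letter if it lies in the subgroup generated by the other letters.

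We write $\w u\equiv\w v$ if the words $\w u$ and $\w v$ are equal in $F$. If $F$ is free in the variety generated by a group $G$, this means that $G$ satisfies $\w u\approx\w v$. A word $\w u$ is an \emph{isoterm} if $\w u\equiv\w v$ implies that $\w v$ is the same word. If $F$ has infinite exponent, then the exponent sum of each letter is well defined on $F$. In that case $\w u\equiv\w v$ implies $\occ(x,\w u)=\occ(x,\w v)$ for all $x$.

Let $F$ have infinite exponent. An \emph{$\ell$-move} replaces a word $\theta(\w p)$ by $\theta(\w q)$, where $\theta$ is an endomorphism of $\mathcal X^*$, $\w p\equiv\w q$ and $|\w p|\le\ell$. Thus it cuts a word into at most $\ell$ \emph{pieces} and permutes them. We say that $F$ is \emph{$\ell$-based} if any two words that are equal in $F$ are connected by a sequence of $\ell$-moves. By Birkhoff's completeness theorem, if $F$ is finitely based as a semigroup, then it is $\ell$-based for some $\ell$. (The left and right contexts of an elementary deduction count as two more pieces.)

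The next lemma is the usual Ore argument.

\begin{lem}\label{lem:ore}
Suppose that $F$ has infinite exponent and satisfies a nontrivial identity, and let $\mathcal Y\subseteq\mathcal X$. Every element of $\langle\mathcal Y\rangle$ has the forms $\w v^{-1}\w u$ and $\w u'\w v'^{-1}$ with $\w u,\w v,\w u',\w v'\in\mathcal Y^*$. For any $g_1,\dots,g_k\in\langle\mathcal Y\rangle$ there is $b\in\langle\mathcal Y\rangle$ such that all $bg_j$ are represented by words over $\mathcal Y$.
\end{lem}

\begin{proof}
After cancellation, the two sides of the identity begin with different letters and end with different letters. Substitution shows that any two words over $\mathcal Y$ have a common right multiple and a common left multiple in the image of $\mathcal Y^*$. This gives the first claim. For the second, multiply on the left by a word that makes $g_1$ a word, then by one that does the same for the new $g_2$, and so on.
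\end{proof}

\begin{lem}\label{lem:centre}
(i) An element that avoids a letter $t$ and commutes with $t$ is central. The group $F/Z$ is relatively free on $\mathcal X$.

(ii) If $g_0tg_1=h_0th_1$, where $g_0,g_1,h_0,h_1$ avoid $t$, then $h_0^{-1}g_0=h_1g_1^{-1}\in Z$.
\end{lem}

\begin{proof}
(i) Substitute an arbitrary element for $t$. It follows that $g\in Z$ if and only if $[g,t]=1$ for a new letter $t$. Hence $Z$ is fully invariant.

(ii) Deleting $t$ gives $h_0^{-1}g_0=h_1g_1^{-1}$, so this element commutes with $t$.
\end{proof}

We often single out some linear letters of a word as \emph{separators}. They divide the rest of the word into possibly empty \emph{segments}.

\begin{lem}\label{lem:sep}
Let $F$ be nonabelian of infinite exponent, and let $e$ be the exponent of $F/Z$, so that $2\le e\le\infty$. Let $\w u$ be a word with separators and let $\w v\equiv\w u$.

(i) The separators occur in $\w v$ in the same order. Corresponding segments are equal modulo $Z$, and the numbers of occurrences of any letter in them are congruent modulo $e$ (equal if $e=\infty$).

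(ii) If a letter occurs fewer than $e$ times in each segment of $\w u$, then it occurs equally often in corresponding segments of $\w u$ and $\w v$.
\end{lem}

\begin{proof}
Two separators cannot change order because $F$ is nonabelian. The rest of (i) follows from Lemma \ref{lem:centre}. In (ii), no segment of $\w v$ can have fewer occurrences than the corresponding segment of $\w u$, and the totals agree.
\end{proof}

\section{Sufficient conditions involving the centre}\label{sec:centre}

In this section $F$ has infinite exponent. We use the following observation. If $t_0,\dots,t_n$ are separators, listed from left to right, and $n\ge\ell$, then any $\ell$-move leaves one of the $n$ factors $t_{i-1}\cdots t_i$ intact, because it makes at most $\ell-1$ cuts.

\begin{prop}\label{prop:descent}
If $F$ is $\ell$-based and $F/Z$ has infinite exponent, then $F/Z$ is $\ell$-based.
\end{prop}

\begin{proof}
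Let $\w u$ and $\w v$ be equal modulo $Z$, and let $t$ be a new letter. Then $\w ut\w v\equiv\w vt\w u$. Consider a move $\theta(\w p)\to\theta(\w q)$ in a sequence connecting these words. The letter $s$ whose image contains $t$ is linear, so $\w p=\w p_0s\w p_1$, $\w q=\w q_0s\w q_1$ and $\theta(s)=\w at\w b$. By Lemma \ref{lem:centre}, $\w p_0$ and $\w q_0$ are equal modulo $Z$. The prefix before $t$ changes from $\theta(\w p_0)\w a$ to $\theta(\w q_0)\w a$, which is an $\ell$-move for $F/Z$. These moves connect $\w u$ to $\w v$.
\end{proof}

The next statement corresponds to a special case of M.~Sapir's theorem. We include a short proof.

\begin{prop}\label{prop:two}
If $F$ is nilpotent of class exactly $2$, then it is not $\ell$-based for any $\ell$.
\end{prop}

\begin{proof}
Take an even $n\ge\max(\ell,4)$ and put $y_{n+1}=y_1$. Let $\w u=t_0\w u_1t_1\cdots\w u_nt_n$, where $\w u_i=xy_iy_{i+1}$ for odd $i$ and $\w u_i=y_{i+1}y_ix$ for even $i$. Let $\w u'$ be obtained by moving $x$ to the other end of each $\w u_i$. The letters $x$ and $y_i$ meet in segments $i-1$ and $i$ (modulo $n$), in opposite orders. Since commutators are central, $\w u\equiv\w u'$.

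Let $\w v\equiv\w u$. By Lemma \ref{lem:sep}, each segment of $\w v$ is a rearrangement of the corresponding segment of $\w u$. Deleting all but two letters, we see that $y_i$ and $y_{i+1}$ keep their order in segment $i$. We also see that $x$ passes $y_i$ in segment $i$ if and only if it does so in segment $i-1$. In the latter case it must also pass $y_{i-1}$ in segment $i-1$. Going around the cycle, we get $\w v\in\{\w u,\w u'\}$. These two words differ in all $n$ nonempty segments, so no $\ell$-move connects them.
\end{proof}

For the rest of this section, $F/Z$ has finite exponent $e\ge2$. Let $C\subseteq Z$ be the subgroup generated by the $e$-th powers of the letters. Two words that are equal modulo $C$ and contain each letter equally often are equal in $F$.

Consider words $\w w_0s_1\w w_1\cdots s_k\w w_k$ with separators $s_j$ and segments $\w w_j\in\{x,y,z\}^*$, where $\occ(z,\w w_j)<e$ for all $j$. Two such words have the same \emph{shape} if they have the same $k$ and the same numbers $\occ(z,\w w_j)$. A pair $\w w,\w w'$ of the same shape is a \emph{trade} if, for some weight $\omega(\w u)=\lambda\,\occ(x,\w u)+\mu\,\occ(y,\w u)$ with $\lambda,\mu>0$, the following hold:
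\begin{itemize}
\item[(T1)] $\w w$ and $\w w'$ are equal modulo $C$, $\omega(\w w)=\omega(\w w')$ and $\occ(x,\w w)\ne\occ(x,\w w')$;
\item[(T2)] if a word $\w w''$ of the same shape equals $\w w\zeta$ in $F$ for some $\zeta\in Z\cap\langle x,y\rangle$, then $\omega(\w w'')\ge\omega(\w w)$.
\end{itemize}

\begin{lem}\label{lem:trade}
If there is a trade, then $F$ is not $\ell$-based for any $\ell$.
\end{lem}

\begin{proof}
Take an even $n\ge\max(\ell,4)$ and letters $a_1,\dots,a_n$, with $a_{n+1}=a_1$. Put $\w u=t_0\w u_1t_1\cdots\w u_nt_n$, where the \emph{block} $\w u_i$ is a copy of $\w w$ for odd $i$ and of $\w w'$ for even $i$. In block $i$ the roles of $x$ and $y$ are played by $a_i$ and $a_{i+1}$, the letter with odd index playing $x$. Each block has its own copies of $z$ and of the separators. Define $\w u'$ in the same way, with $\w w$ and $\w w'$ interchanged. Each $a_i$ plays the same role in one odd and one even block, so $\w u\equiv\w u'$.

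Let $\w v\equiv\w u$. By Lemma \ref{lem:sep}, the copies of $z$ stay in their segments. Delete from $\w u$ and $\w v$ all letters that do not belong to block $i$, and let $\w v_i$ be what remains of block $i$ of $\w v$. The parts outside this block become words in $a_i,a_{i+1}$, and corresponding parts are equal modulo $Z$. Hence $\w v_i$ and $\w u_i$ differ by a central element of $\langle a_i,a_{i+1}\rangle$. Since $\w w$ and $\w w'$ differ by an element of $C\cap\langle x,y\rangle$, condition (T2) gives $\omega(\w v_i)\ge\omega(\w w)$.

The total weight of the letters $a_1,\dots,a_n$ in $\w v$ is $n\,\omega(\w w)$, as it is in $\w u$. Therefore $\omega(\w v_i)=\omega(\w w)$ for all $i$, and each $a_i$ occurs only in its own two blocks. Consequently $\occ(a_i,\w v_i)$ determines $\occ(a_{i+1},\w v_i)$, which in turn determines $\occ(a_{i+1},\w v_{i+1})$. Thus the numbers of occurrences in one block determine those in all blocks.

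An $\ell$-move leaves some block intact, so it changes none of these numbers. By (T1), no sequence of such moves leads from $\w u$ to $\w u'$.
\end{proof}

\begin{lem}\label{lem:pareto}
Suppose that $B=F/Z$ is nonabelian. There is a word $\w v\in\{x,y,z\}^*$ with $\occ(z,\w v)\le1$ and the following property. Let $\w v''$ range over the words in $\{x,y,z\}^*$ that equal $\w v$ in $B$ and contain $z$ as often as $\w v$ does. Then the set of pairs $(\occ(x,\w v''),\occ(y,\w v''))$ has no least element in the componentwise order.
\end{lem}

\begin{proof}
Let $d\ge2$ be the exponent of $B/Z(B)$. We compute in $B$.

{\bf Case 1}. $(xy)^d\ne x^dy^d$. The words
\[
\w v=y(xy)^{d-1}zy^{e-1}\quad\text{and}\quad x^{e-1}z(xy)^{d-1}x
\]
both equal $x^{-1}zy^{-1}(xy)^d$. A least pair would come from a word $\w v_0z\w v_1$ containing each of $x,y$ at most $d-1$ times. By Lemma \ref{lem:centre}, $\w v_0$ and $\w v_1$ equal $x^{-1}$ and $y^{-1}$ modulo $Z(B)$. This forces $\w v_0=x^{d-1}$ and $\w v_1=y^{d-1}$. Hence $(xy)^d=x^dy^d$, a contradiction.

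{\bf Case 2}. $(xy)^d=x^dy^d$. Then $(xy^{-1})^d=x^dy^{-d}$, and so the words
\[
\w v=y^{e-1}xy^{d-1}\quad\text{and}\quad x^{d-1}(yx^{e-1})^{d-2}
\]
are equal in $B$. A least pair would come from a word $y^axy^b$ with $a+b\le d-2$. But Lemma \ref{lem:centre} shows that $d$ divides $a+1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:periodic}
If $F$ is nonabelian and $F/Z$ has finite exponent, then $F$ is not $\ell$-based for any $\ell$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:two} we may assume that $F/Z$ is nonabelian. By Lemma \ref{lem:trade} it suffices to find a trade. We distinguish whether there is a factorization
\begin{equation}\label{eq:cross}
(xyz)^e=\zeta_1\zeta_2\zeta_3\quad\text{with central }\ \zeta_1\in\langle x,z\rangle,\ \zeta_2\in\langle y,z\rangle,\ \zeta_3\in\langle x,y\rangle.
\end{equation}

{\bf Case 1}. There is no such factorization. Put $\lambda=\mu=1$ and
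\[
\w w=y(zxy)^{e-1}\,s_1\,z^{e-1}y^{e-1},\qquad \w w'=x^{e-1}z^{e-1}\,s_1\,(xyz)^{e-1}x.
\]
Modulo $C$, both words equal $(zx)^{-1}s_1(yz)^{-1}(xyz)^e$. Both have weight $3e-2$, and (T1) holds.

Let $\w w''=\w w''_0s_1\w w''_1$ be as in (T2). Its segments equal those of $\w w$ modulo $Z$. Hence $\occ(x,\w w''_0)\ge e-1$ and $\occ(y,\w w''_1)\ge e-1$, and $\omega(\w w'')$ is congruent to $-2$ modulo $e$. If $\omega(\w w'')<3e-2$, it follows that $\w w''_0$ does not contain $y$ and $\w w''_1$ does not contain $x$. Then $\w w''_0=(zx)^{-1}\zeta_1$ and $\w w''_1=z^{e-1}y^{e-1}\zeta_2$ with central $\zeta_1\in\langle x,z\rangle$ and $\zeta_2\in\langle y,z\rangle$. The equality $\w w''=\w w\zeta$ now gives \eqref{eq:cross}, a contradiction. So (T2) holds.

{\bf Case 2}. A factorization \eqref{eq:cross} exists. Put $\kappa(x,y)=(xy)^ex^{-e}y^{-e}\in Z$. Deleting one letter at a time in \eqref{eq:cross}, we see that $\zeta_1,\zeta_2,\zeta_3$ equal $\kappa(x,z),\kappa(y,z),\kappa(x,y)$ modulo $C$. Comparing exponent sums, we obtain
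\[
(xyz)^e=x^ey^ez^e\,\kappa(x,y)\kappa(x,z)\kappa(y,z),
\]
that is, $\kappa(xy,z)=\kappa(x,z)\kappa(y,z)$. Hence $\kappa(x,y)^e=\kappa(x^e,y)=1$. Thus $g\mapsto g^{e^2}$ is a homomorphism, and its image lies in $C$.

Consider the set of pairs in Lemma \ref{lem:pareto}. It has at least two minimal elements, so the lower left boundary of its convex hull has an edge of negative slope. Hence some weight $\omega$ with $\lambda,\mu>0$ attains its minimum on this set at two different pairs. Let $\w v_1$ and $\w v_2$ be words that give these pairs. Let $\w w$ consist of $e^2$ segments equal to $\w v_1$, and let $\w w'$ consist of $e^2$ segments equal to $\w v_2$. These words differ by the $e^2$-th power of a central element, so (T1) holds. Each segment of a word $\w w''$ as in (T2) equals $\w v_1$ modulo $Z$, and therefore has weight at least $\omega(\w v_1)$. So (T2) holds.
\end{proof}

\section{Some properties of identities when the centre is trivial}\label{sec:prop}

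In this section and the next, $F$ has infinite exponent, has trivial centre and satisfies a nontrivial identity.

A \emph{relation of degree $k$} in a letter $t$ is an equality
\begin{equation}\label{eq:rel}
g_0tg_1\cdots tg_k=h_0th_1\cdots th_k
\end{equation}
in $F$ whose \emph{coefficients} $g_j,h_j$ avoid $t$. It is \emph{trivial} if $g_j=h_j$ for all $j$. An identity in which exactly one side begins with $t$ is a nontrivial relation in $t$, so nontrivial relations exist. Let $r$ be their least degree. By Lemma \ref{lem:centre}, $r\ge2$.

\begin{lem}\label{lem:split}
(i) If $\w u\equiv\w v$ and $1\le\occ(t,\w u)<r$, then the factors into which $t$ divides $\w u$ are equal in $F$ to the corresponding factors of $\w v$.

(ii) A relation \eqref{eq:rel} of degree $r$ is trivial whenever $g_0=h_0$ or $g_r=h_r$.
\end{lem}

\begin{proof}
Part (i) is the minimality of $r$. For (ii), cancel $g_0t$ or $tg_r$ to obtain a relation of degree $r-1$.
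\end{proof}

We refer to part (i) as \emph{splitting at $t$}. A \emph{dense $\ell$-move} replaces a factor $\w f$ of a word by a word $\w f'\equiv\w f$, where $\w f$ is a product of at most $\ell$ nonempty pieces, each having at least $r$ disjoint occurrences in $\w f$.

\begin{lem}\label{lem:dense}
If $F$ is $\ell$-based, then any two words that are equal in $F$ are connected by dense $\ell$-moves.
\end{lem}

\begin{proof}
Consider the replacement of a factor $\theta(\w p)$ by $\theta(\w q)$, where $\w p\equiv\w q$ and $|\w p|\le\ell$. Delete the letters with empty image. If every remaining letter occurs in $\w p$ at least $r$ times, the replacement is dense. Otherwise, split at a letter that occurs fewer than $r$ times, perform the resulting shorter replacements one at a time, and use induction on $|\w p|$.
\end{proof}

We shall use the following condition:
\begin{equation}\label{eq:C}
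\text{for every $e\ge1$, only $1\in F$ commutes with all $e$-th powers.}
\end{equation}
It implies that positive powers of distinct letters never commute. The next lemma shows that, under this condition, letters cannot travel far.

\begin{lem}\label{lem:local}
Assume \eqref{eq:C}. Let $\w u$ be a word and $M$ a positive integer such that

(a) any two occurrences of the same letter in $\w u$ are at distance less than $M$;

(b) every factor of length $M$ contains a letter that occurs exactly $r$ times in $\w u$.

\noindent Put $D=3M(4M+3)$. If $\w v\equiv\w u$, then every position of a letter in $\w v$ is within $D$ of every position of that letter in $\w u$.
\end{lem}

\begin{proof}
Call a letter an \emph{$r$-letter} if it occurs exactly $r$ times. Write $x<z$ if all occurrences of $x$ precede all occurrences of $z$ in $\w u$. Call such a pair \emph{broken} if this fails in $\w v$.

{\bf Step 1}. If $x<t<z$ are $r$-letters, then $(x,t)$ and $(t,z)$ are not both broken.

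Suppose they are, and write $x^rt^rz^r\equiv\w v(x,t,z)=\w v_0t\w v_1\cdots t\w v_r$. Put $a=\occ(x,\w v_0)$ and $b=\occ(z,\w v_0)$. Then $a<r$. Also $b>0$, by Lemma \ref{lem:split}(ii) applied to $t^rz^r\equiv\w v(t,z)$. Substitute $x\mapsto y^b$ and $z\mapsto y^{r-a}$. The first coefficient on each side becomes $y^{rb}$, so the resulting relation is trivial. Hence $\w v_1,\dots,\w v_{r-1}$ are empty. Deleting $z$ gives $x^rt^r\equiv x^at^rx^{r-a}$, contrary to \eqref{eq:C}.

{\bf Step 2}. If $x_1<\dots<x_k<z$, each $x_i$ is an $r$-letter and each pair $(x_i,z)$ is broken, then $k\le2M$.

By Step 1, no $x_i$ forms broken pairs with both an earlier and a later $x_j$. So we can choose at least $k/2$ of the $x_i$ with no broken pair among them. The chosen letters span disjoint intervals of $\w v$, each ending after the first $z$. Put $m=\occ(z,\w u)\le M$. If $k>2M$, one of these intervals contains no $z$. For the corresponding letter $x$ we get $x^rz^m\equiv z^ax^rz^{m-a}$ with $a\ge1$, contrary to \eqref{eq:C}. The left-right dual of this step holds by the same proof.

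{\bf Step 3}. Suppose that an occurrence of $x$ lies more than $D$ positions to the left of an occurrence of $z$ in $\w u$. Between them take $4M+3$ consecutive factors of length $3M$. Discard the first and the last, and choose an $r$-letter in the middle third of each of the others. This gives a chain $x<x_1<\dots<x_{4M+1}<z$. By Step 2 and its dual, there is an $i$ for which neither $(x,x_i)$ nor $(x_i,z)$ is broken. Hence every $x$ precedes every $z$ in $\w v$.

Now let $x$ stand at position $p$ in $\w u$. All letters at positions less than $p-D$ in $\w u$ precede every $x$ in $\w v$, and all letters at positions greater than $p+D$ follow every $x$. The lemma follows by counting.
\end{proof}

\section{Groups with trivial centre}\label{sec:nfb}

We keep the assumptions of Section \ref{sec:prop} and show, in three cases, that $F$ is not $\ell$-based. By Lemma \ref{lem:dense}, it suffices each time to find two words that are equal in $F$ but are not connected by dense $\ell$-moves.

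\begin{prop}\label{prop:notC}
If \eqref{eq:C} fails, then $F$ is not $\ell$-based for any $\ell$.
\end{prop}

\begin{proof}
Let $g\ne1$ commute with all $e$-th powers, and write $g=\w v^{-1}\w u$ by Lemma \ref{lem:ore}. Using new letters, put
\[
\w c=\prod_{j=1}^{e}\bigl(a_0\,z_{1j}^e\,a_1\,z_{2j}^e\,a_2\cdots z_{\ell j}^e\,a_\ell\bigr).
\]
This word lies in the normal subgroup generated by the $e$-th powers, so $g$ commutes with $\w c\w v^e$. Therefore
\[
\w u\,\w c\,\w v^e\equiv\w v\,\w c\,\w v^{e-1}\w u.
\]

Consider a word $\w u'\w c\w w'$, where $\w u'\equiv\w u$ and $\w u',\w w'$ contain none of the new letters. Let $\w f$ be the factor replaced in a dense $\ell$-move. No piece contains a whole factor $z_{ij}^e$, because pieces occur at least twice. Hence $\w f$ contains fewer than $\ell$ of these factors. So $\w f$ contains each $a_i$ at most once, and therefore not at all. Thus $\w f$ lies in $\w u'$, in $\w w'$ or in a power of one letter, and the new word has the same form. Since $\w v\not\equiv\w u$, the word $\w v\w c\w v^{e-1}\w u$ is never reached.
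\end{proof}

\begin{prop}\label{prop:A}
Suppose that $F$ satisfies no nontrivial identity in two letters in which one of the letters occurs exactly $r$ times on each side. Then $F$ is not $\ell$-based for any $\ell$.
\end{prop}

\begin{proof}
Write a nontrivial relation of degree $r$ as
\begin{equation}\label{eq:link}
c\cdot tg_1t\cdots g_{r-1}t=th_1t\cdots h_{r-1}t\cdot d,
\end{equation}
with coefficients in $\langle\mathcal Y\rangle$ for a finite alphabet $\mathcal Y$. By Lemma \ref{lem:split}(ii), $c\ne1$. Inverting both sides and substituting $t\mapsto t^{-1}$ gives a relation of the same form with $c$ and $d$ interchanged.

For $a,b\in\langle\mathcal Y\rangle$, the substitution $t\mapsto a^{-1}tb$ turns \eqref{eq:link} into a relation of the same form. Its outer coefficients are $aca^{-1}$ and $bdb^{-1}$, and its inner coefficients are $bg_ja^{-1}$ and $bh_ja^{-1}$. For any given $a$, Lemma \ref{lem:ore} provides $b$ such that all inner coefficients are words over $\mathcal Y$.

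Put $n=\ell+1$. Using the two relations alternately, we obtain elements $c_0=c,c_1,\dots,c_n$ of $\langle\mathcal Y\rangle$ and equalities
\[
c_{i-1}\w u_i=\w u'_ic_i\qquad(1\le i\le n).
\]
Here $t_1,\dots,t_n$ are new letters, and $\w u_i,\w u'_i$ are words over $\mathcal Y\cup\{t_i\}$ that begin and end with $t_i$ and contain it $r$ times. Write $c_0=\w a'^{-1}\w a$ and $c_n=\w b'\w b^{-1}$ with words over $\mathcal Y$. Then
\[
\w u:=\w a\,\w u_1\cdots\w u_n\w b\ \equiv\ \w a'\w u'_1\cdots\w u'_n\w b'=:\w u'.
\]

Let $\w v\equiv\w u$. By hypothesis, $\w v(t_i,x)$ and $\w u(t_i,x)$ are the same word for every letter $x$. Hence each $t_i$ occupies the same positions in $\w v$ as in $\w u$. For $0\le i\le n$, let $\pi_i(\w v)\in F$ be obtained from the prefix of $\w v$ of length $|\w a\w u_1\cdots\w u_i|$ by deleting $t_1,\dots,t_n$.

Deleting all $t_j$ with $j\ne i$ from $\w u\equiv\w v$ gives a relation of degree $r$ in $t_i$. Its first coefficients agree exactly when $\pi_{i-1}(\w v)=\pi_{i-1}(\w u)$. Its last coefficients agree exactly when $\pi_i(\w v)=\pi_i(\w u)$. By Lemma \ref{lem:split}(ii), the equality $\pi_i(\w v)=\pi_i(\w u)$ therefore holds either for all $i$ or for none.

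Each of the $\ell$ factors $t_it_{i+1}$ occurs exactly once in $\w v$, so none of them lies in a piece of a dense $\ell$-move. Hence the replaced factor does not contain all of them. If it does not contain $t_it_{i+1}$, then the move preserves $\pi_i$. It follows that every word reachable from $\w u$ has the same $\pi_0$ as $\w u$. But $\pi_0(\w u')\ne\pi_0(\w u)$, because $c\ne1$.
\end{proof}

In the remaining case, \eqref{eq:C} holds and there is a nontrivial identity in letters $t,y$ in which $t$ occurs $r$ times on each side. By Lemma \ref{lem:split}(ii), its sides begin with different powers of $y$ and end with different powers of $y$. After cancellation it has one of the forms
\[
\text{(I)}\quad \w h\equiv y^k\w h'y^{k'},\qquad\qquad\text{(II)}\quad y^k\w h\equiv\w h'y^{k'},
\]
where $k,k'\ge1$ and both $\w h$ and $\w h'$ begin and end with $t$. We fix such an identity, choosing type (I) if possible, and write
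\[
\w h=ty^{j_1}t\cdots ty^{j_{r-1}}t.
\]
Let $\w h[\w p,z]$ denote the result of substituting $t\mapsto\w p$ and $y\mapsto z$, and similarly for $\w h'$.

Take distinct letters $q_0,\dots,q_n,m_1,\dots,m_n$. In type (I) put $y_i=q_{i-1}$, and in type (II) let $y_1,\dots,y_n$ be further new letters. Define words $\w a_i,\w b_i$ for $1\le i\le n$ by
\begin{align*}
&\text{(I)}&\w a_iq_i&=\w h[m_iq_i,y_i],& q_{i-1}\w b_i&=y_i^k\,\w h'[m_iq_i,y_i]\,y_i^{k'};\\
&\text{(II)}&\w a_iq_i&=y_i^k\,\w h[q_{i-1}m_iq_i,y_i],& q_{i-1}\w b_i&=\w h'[q_{i-1}m_iq_i,y_i]\,y_i^{k'}.
\end{align*}
Then $\w a_iq_i\equiv q_{i-1}\w b_i$. Hence the words $\w a=\w a_1\cdots\w a_n$ and $\w b=\w b_1\cdots\w b_n$ satisfy
\begin{equation}\label{eq:ladder}
\w aq_n\equiv q_0\w b.
\end{equation}
All $\w a_i$ and $\w b_i$ have the same length $L$, independent of $i$ and $n$, and contain $m_i$ exactly $r$ times. The word $\w a_i$ ends with $m_i$ and contains $q_i$ exactly $r-1$ times. The word $\w a_1$ does not begin with $q_0$.

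\begin{lem}\label{lem:rigid}
Let $1\le i\le n$, and let $\w d$ be a word that shares no letter with $\w a$ except possibly $y_1$. Then every word equal in $F$ to $\w d\w a_1\cdots\w a_i$ ends with $\w a_2\cdots\w a_i$. Moreover, $\w a_1\cdots\w a_i$ is an isoterm.
\end{lem}

\begin{proof}
Put $\w p_i=\w d\w a_1\cdots\w a_i$ and $\w p_0=\w d$.

{\bf Type (I)}. Splitting $\w p_i$ at $q_i$ gives $\w p_{i-1}m_i$ and words of the form $y_i^jm_i$. Split each of these at $m_i$. We find that every word equal to $\w p_i$ in $F$ has the form $\w p'\w a_i$ with $\w p'\equiv\w p_{i-1}$. Both claims follow by induction.

{\bf Type (II)}. We first show that every relation in $q$ of the form
\begin{equation}\label{eq:block}
\w g_0q\w g_1\cdots q\,\w g_{r-1}f^k\,q\equiv\w v_0q\w v_1\cdots q\,\w v_{r-1}\,q\,\w v_r
\end{equation}
is trivial, provided that the letter $f$ does not occur in the words $\w g_j$.

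Delete all letters except $q$ and $f$. The left side becomes $q^{r-1}f^kq$. If the right side became a different word, it would begin and end with $f$ by Lemma \ref{lem:split}(ii), giving an identity of type (I). There is no such identity, so on the right side of \eqref{eq:block} the letter $f$ occurs only in $\w v_{r-1}$.

Let $\bar{\w v}$ be $\w v_{r-1}$ with $f$ deleted. Comparing \eqref{eq:block} with the equality obtained from it by deleting $f$, we get
\[
(q\w v_rq^{-1})\,f^k\,(q\w v_rq^{-1})^{-1}=\bar{\w v}^{-1}\w v_{r-1}.
\]
The right side avoids $q$, so the left side does not change when $q$ is deleted. Thus $\w v_r^{-1}q\w v_rq^{-1}$ commutes with $f^k$. This element avoids $f$, so it equals $1$ by \eqref{eq:C}. Hence $\w v_r$ is central, and so it equals $1$. By Lemma \ref{lem:split}(ii), the relation \eqref{eq:block} is trivial.

Now put $\w r_j=\w p_jy_{j+1}^kq_j$ for $0\le j<n$. Splitting $\w p_i$ at $q_i$ gives $\w r_{i-1}m_i$ and words of the form $y_i^aq_{i-1}m_i$. For $j\ge1$, the word $\w r_j$ has the form of the left side of \eqref{eq:block}, with $q=q_j$ and $f=y_{j+1}$. So it too can be split at $q_j$. This gives $\w r_{j-1}m_j$ and words of the form $y_j^aq_{j-1}m_jy_{j+1}^b$. Splitting at linear letters shows that all the short words just listed are isoterms, and it separates $m_j$ from $\w r_{j-1}$.

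By induction, every word equal to $\w p_i$ in $F$ is obtained from $\w p_i$ by replacing the prefix $\w r_0=\w dy_1^kq_0$ by a word equal to it in $F$. If $\w d$ is empty, this prefix is an isoterm. Both claims follow.
\end{proof}

We now substitute the element \eqref{eq:ladder} for $t$ in the fixed identity and cancel one letter at each end. After this cancellation, the first and the last of the $r$ copies can no longer be made to look alike.

\begin{prop}\label{prop:B}
Suppose that \eqref{eq:C} holds and that $F$ satisfies an identity of type {\rm(I)} or {\rm(II)}. Then $F$ is not $\ell$-based for any $\ell$.
\end{prop}

\begin{proof}
We take $n$ large. In this proof a \emph{constant} is a number that does not depend on $n$.

Take $r$ copies of the alphabet of $\w a$, marked by superscripts $(1),\dots,(r)$. They are disjoint, except that $q_n^{(s)}$ and $y_1^{(s+1)}$ are the same letter $z_s$ for $1\le s<r$. Put $\w c=\w aq_n$ and
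\[
\w u=\w b^{(1)}z_1^{j_1}\,\w c^{(2)}z_2^{j_2}\cdots\w c^{(r-1)}z_{r-1}^{j_{r-1}}\,\w a^{(r)}.
\]
Let $\varphi$ be the letter-to-letter substitution that erases the superscripts and identifies $y_1$ and $q_n$ with a single letter $y$. By \eqref{eq:ladder},
\[
\varphi(q_0)\,\varphi(\w u)\,y\equiv\w h[\varphi(\w c),y].
\]
In type (I) we have $\varphi(q_0)=y$, so $\varphi(\w u)\equiv y^{k-1}\w h'[\varphi(\w c),y]\,y^{k'-1}$. In type (II) we have $y^kq_0\varphi(\w u)\equiv\w h'[\varphi(\w c),y]\,y^{k'-1}$, and the right side begins with $y^kq_0$, which can be cancelled. Since $\varphi(\w c)$ ends with $y$, in both types $\varphi(\w u)$ is equal in $F$ to a word that ends with $y$.

On the other hand, by Lemma \ref{lem:rigid}, every $\w v\equiv\w u$ ends with $\w a_2^{(r)}\cdots\w a_n^{(r)}$, so $\varphi(\w v)$ ends with $m_n$. It therefore suffices to prove that the set $\{\varphi(\w v)\mid\w v\equiv\w u\}$ is closed under dense $\ell$-moves.

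Fix $\w v\equiv\w u$. The word $\w u$ satisfies the hypotheses of Lemma \ref{lem:local} with a constant $M$, since each $m_i^{(s)}$ occurs exactly $r$ times. Let $D$ be the resulting constant. In $\w u$, distinct letters with the same image under $\varphi$ are at distance at least $nL$ minus a constant. By Lemma \ref{lem:local}, the same is true in $\w v$.

\smallskip
{\bf Claim}. There is a constant $K$ such that, for large $n$, no word of length at least $K$ has $r$ disjoint occurrences in $\varphi(\w v)$.

\smallskip
Put $E=2D+2L$. By Lemma \ref{lem:local}, there is a constant $K_0$ such that every factor of $\w v$ of length $K_0$ contains a letter $m_i^{(s)}$ with $2\le i<n-E$. Put $K=K_0+E$, and suppose that a word $\w s$ of length at least $K$ has $r$ disjoint occurrences in $\varphi(\w v)$. Mark in $\w s$ an occurrence of some $m_i$, with $2\le i<n-E$, that is followed in $\w s$ by at least $E$ letters.

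The $r$ corresponding positions of $\w v$ are pairwise more than $2D$ apart, so they carry distinct letters. Thus they carry all of $m_i^{(1)},\dots,m_i^{(r)}$. The marked $m_i^{(r)}$ lies in the suffix $\w a_2^{(r)}\cdots\w a_n^{(r)}$ of $\w v$. So the $E$ letters after it spell the rest of $\w a_i^{(r)}$, then $\w a_{i+1}^{(r)}$, and then a prefix of $\w a_{i+2}^{(r)}\cdots\w a_n^{(r)}$. The $E$ letters after the marked $m_i^{(1)}$ have the same images under $\varphi$. For large $n$ they are the corresponding letters of the first copy, because all other preimages are too far away.

Let $\delta$ delete all letters except those of $\w p=\w a_1^{(1)}\cdots\w a_i^{(1)}$, and put $\nu=\occ(q_i,\w a_{i+1})$. Each letter of $\w p$ occurs among the first $iL$ positions of $\w u$, whereas $m_i^{(1)}$ occurs only after position $(i-1)L$. By Lemma \ref{lem:local}, no letter of $\w p$ occurs in $\w v$ more than $E$ positions after the marked $m_i^{(1)}$. The only letter of $\w p$ that occurs in $\w a_{i+1}^{(1)}\cdots\w a_n^{(1)}$ is $q_i^{(1)}$, and there it occurs only in $\w a_{i+1}^{(1)}$. Hence $\delta(\w v)$ ends with $(q_i^{(1)})^\nu$. By \eqref{eq:ladder},
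\[
q_0^{(1)}\delta(\w v)\equiv\delta\bigl(q_0^{(1)}\w u\bigr)\equiv\w p\,(q_i^{(1)})^\nu.
\]
Cancelling $(q_i^{(1)})^\nu$, we find that $\w p$ is equal in $F$ to a word that begins with $q_0^{(1)}$. But $\w p$ begins with a different letter and is an isoterm by Lemma \ref{lem:rigid}. This proves the claim.

\smallskip
By the claim, a dense $\ell$-move applied to $\varphi(\w v)$ replaces a factor of length less than $\ell K$. For large $n$, the substitution $\varphi$ is injective on the letters of the corresponding factor of $\w v$. After renaming letters, the same replacement can therefore be made in $\w v$. The result of the move is thus $\varphi(\w v')$ for some $\w v'\equiv\w v$, as required.
\end{proof}

\section{A nonabelian group of infinite exponent with a nontrivial identity is nonfinitely based}\label{sec:main}

\begin{thm}\label{thm:main}
A group of infinite exponent is finitely based as a semigroup if and only if it is abelian or satisfies no nontrivial semigroup identity.
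\end{thm}

\begin{proof}
In these two cases a basis is given by $\{xy\approx yx\}$ and by the empty set, respectively.

Conversely, suppose that a nonabelian group of infinite exponent satisfies a nontrivial identity and is finitely based. Let $F$ be the free group on $\mathcal X$ in the variety it generates. Then $F$ is $\ell$-based for some $\ell$. Let $1=Z_0\le Z_1\le\cdots$ be the upper central series of $F$, and put $F_j=F/Z_j$. These groups are relatively free by Lemma \ref{lem:centre}. By Proposition \ref{prop:descent} and induction, every $F_j$ of infinite exponent is $\ell$-based, with the same $\ell$.

{\bf Case 1}. Some $F_j$ has finite exponent. Choose $j$ so that $F_j$ has infinite exponent and $F_{j+1}$ has finite exponent. If $F_j$ is nonabelian, this contradicts Proposition \ref{prop:periodic}. If $F_j$ is abelian, then $j\ge1$ and $F_{j-1}$ is nilpotent of class exactly $2$. This contradicts Proposition \ref{prop:two}.

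{\bf Case 2}. Every $F_j$ has infinite exponent. Then $\overline F=F/\bigcup_jZ_j$ is a relatively free group of infinite exponent that satisfies a nontrivial identity. Words that are equal in $\overline F$ are equal in some $F_j$, so $\overline F$ is $\ell$-based.

The centre of $\overline F$ is trivial. Indeed, let $g\in F$ have central image in $\overline F$, and let $t$ be a letter that $g$ avoids. Then $[g,t]\in Z_j$ for some $j$, and so $g\in Z_{j+1}$ by Lemma \ref{lem:centre}. Hence one of Propositions \ref{prop:notC}, \ref{prop:A} and \ref{prop:B} applies to $\overline F$, a contradiction.
\end{proof}

In a group of finite exponent $e$, replacing $x^{-1}$ by $x^{e-1}$ translates group identities into semigroup identities. Thus an arbitrary group is finitely based as a semigroup if and only if it is abelian, or satisfies no nontrivial semigroup identity, or has finite exponent and a finite basis of group identities.

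The theorem shows that the behaviour found by Isbell is the rule. Call an identity \emph{balanced} if each letter occurs equally often on its two sides.

\begin{cor}
Let $\Sigma$ be a nonempty set of nontrivial balanced identities that holds in some nonabelian group. Then the semigroup identities that follow from $\Sigma$ in the class of groups have no finite basis in the class of semigroups.
\end{cor}

\begin{proof}
The group variety defined by $\Sigma$ contains $\mathbb Z$. Apply Theorem \ref{thm:main} to its free group on $\mathcal X$.
\end{proof}

\begin{cor}
A finitely generated residually finite group, in particular a finitely generated linear group, is finitely based as a semigroup if and only if it is finite, abelian or not virtually nilpotent.
\end{cor}

\begin{proof}
By the results of \cite{Mal,NT,BMM} quoted in the introduction, such a group satisfies a nontrivial identity if and only if it is virtually nilpotent. An infinite finitely generated virtually nilpotent group has infinite exponent, so Theorem \ref{thm:main} applies to it. Finite groups are finitely based by the theorem of Oates and Powell \cite{OP}.
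\end{proof}

\begin{cor}
A subgroup of the monoid of all $n\times n$ tropical matrices is finitely based as a semigroup if and only if it is finite or abelian.
\end{cor}

\begin{proof}
By a theorem of Shitov \cite{Shi}, such a group embeds in $\mathbb R\wr S_n$. Hence it satisfies $x^{n!}y^{n!}\approx y^{n!}x^{n!}$, and it is either finite or of infinite exponent. Now use \cite{OP} and Theorem \ref{thm:main}.
\end{proof}

The theorem also applies to monoids that are not groups.

\begin{cor}
Let $R$ be a nonzero associative unital algebra over an infinite field $K$. The multiplicative monoid of $R$ is finitely based if and only if it is commutative or satisfies no nontrivial identity.
\end{cor}

\begin{proof}
Let $G$ be the group of units of the power series ring $R[[T]]$. It contains $K^\times$, so it has infinite exponent. It suffices to show that $R$ and $G$ satisfy the same identities.

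An identity of $R$ holds in $R[T]$, because a polynomial that vanishes at every point of $K$ is zero. By truncation it holds in $R[[T]]$, and so in $G$. Conversely, given an identity of $G$ and elements $a_i\in R$, substitute the units $1+T(a_i-1)$. This gives an equality in $R[T]$, and setting $T=1$ shows that the identity holds in $R$.
\end{proof}

\end{document}
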